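\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}
\title{\bf A Maximum Principle for Traffic Flow on a Network of Roads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider several groups of drivers, with different origins, destinations and costs, on an arbitrary network. The traffic density on each road solves a conservation law, and queues can spill back through the intersections. A planner chooses departure times, routes, and the priorities at the intersections, in order to minimize the total cost.

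We prove that every optimal solution satisfies a maximum principle, without any assumption on its regularity. The adjoint variables are measures transported backward along characteristics and car trajectories. They determine a marginal cost, which for each group is minimal at the departure times and on the routes that are actually used. At singular points the adjoint system is multivalued, and examples show that this cannot be avoided.
\end{abstract}

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of cars on a road solves a scalar conservation law. On a network these equations are coupled at the intersections, and one must also keep track of where the drivers are heading. Consider $N$ groups of drivers, each with its own origin and destination. A driver of the $i$-th group who departs at time $t$ and arrives at time $\tau$ pays $\vp_i(t)+\psi_i(\tau)$. Two traffic patterns can then be compared:
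\begin{itemize}
\item[-] a Nash equilibrium, in which nobody gains by changing route or departure time;
\item[-] a global optimum, in which the sum of all costs is as small as possible.
\end{itemize}
Their existence was studied in \cite{BH2,BN2}. An equilibrium is characterized by its very definition. For a global optimum, Bressan and Huang \cite{BHu} stated the following criterion, labeled (II) in their paper.
\begin{itemize}
\item[{\bf (II)}] The marginal cost of one more driver of the $i$-th group, including the effect on everybody else, equals a constant $C_i$ at the departure times used by this group, and is $\geq C_i$ at all other times.
\end{itemize}
Extending \cite{BH1}, they proved it for a single road and a common departure cost, and pointed out the difficulty of justifying it on a network. This is the problem addressed here.

There are three obstacles. Solutions contain shocks, so that the density is not differentiable with respect to the data. Where a road splits, the flux entering each branch depends on the composition of the traffic, which is only a measurable function and is displaced by every perturbation. Finally, a queue can block an intersection and delay drivers who are going elsewhere.

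Earlier optimality conditions avoid some of these obstacles. The adjoint calculus on networks in \cite{GHKL} is for smooth solutions. Shift differentials \cite{BM,PU,U} handle shocks, under structural assumptions on the data or on the solution. Closest to our approach is the work of Cardaliaguet and Souganidis \cite{CS}, who use a variational formula to obtain necessary conditions for a measurable control at a junction with one incoming and one outgoing road; see also \cite{ACCG}. They note that their method breaks down for a junction of three roads. In the transportation literature, marginal costs were evaluated in \cite{SNZ} for networks without diverges or spillback. Marginal costs and adjoint equations for discretized models can be found in \cite{CW,GKM,S,SCN,ZQ}. For point queues with one origin and one destination, the optimum was determined by linear programming duality in \cite{FO}.

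Our main result, Theorem~\ref{t:1}, is a maximum principle which holds on every network, with spillback, for merely integrable departure rates. It establishes (II), for both routes and departure times, with a marginal cost of the form
\begin{equation}\label{i1}
\Lambda_p(t)~=~\vp_i(t)+\psi_i(\tau_p(t))+\sum_j\lambda_{e_j}(t_j)
\end{equation}
(up to a convention at the jumps of the $\lambda_e$). Here $e_1,e_2,\ldots$ are the roads of the route $p$, the driver reaches $e_j$ at time $t_j$, and $\tau_p(t)$ is the arrival time. The functions $\lambda_e$ have bounded variation, are the same for all drivers, and solve an adjoint system. In the simplest situation, with no spillback and away from singularities, this system reads
\begin{equation}\label{i2}
\lambda_e(t)~=~\sum_\omega\int_{\tau_e(t)}^{X_e(t)}\theta_{e\omega}(r)\,d\lambda_\omega(r).
\end{equation}
The limits of integration are the exit times of the car and of the characteristic that enter $e$ at time $t$. The sum ranges over all ways $\omega$ of continuing from $e$ to a later road or to the destination. Moreover, $\theta_{e\omega}$ is the fraction of drivers who do so, and $\lambda_\omega$ is the term of (\ref{i1}) which they incur at the end of $\omega$. The same adjoint variables give a pointwise maximum condition for time dependent priorities at the intersections.

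The cost need not be differentiable at an optimum, and (II) is then false if read literally (Example~2). Accordingly, the adjoint system is multivalued where characteristics are not unique or the composition is discontinuous. When the adjoint measures do not charge these points, $\Lambda_p$ is the true derivative of the cost and (II) holds literally (Theorem~\ref{t:2}). Our conditions are necessary; no sufficiency is claimed. We assume that departures occur in a bounded time interval and that priorities are bounded away from zero.

The proof never differentiates the solution. We show that the difference of two solutions satisfies exactly a linear system, in which the composition enters only through averages for the unperturbed flow. Solving the dual system, in the spirit of Oleinik's uniqueness argument \cite{O}, gives a mean value formula for the cost. In the limit we obtain one multiplier for each perturbation. As usual in nonsmooth optimization \cite{C}, convexity then yields a single multiplier for all of them.

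Section~\ref{s:2} describes the model. The results are stated in Section~\ref{s:3} and proved in Section~\ref{s:4}. The last section discusses the computation of marginal costs, their use as tolls, and three examples.

\section{A conservation law model on a network}\label{s:2}

\subsection{A single road.}
On a road of length $L$ the density satisfies $\rho_t+f(\rho)_x=0$. On every road we assume:
\begin{itemize}
\item[{\bf (A1)}] The flux $f:[0,\rho_{jam}]\to\R$ is concave and Lipschitz continuous. It vanishes at the two endpoints and is positive in between.
\end{itemize}
This includes the smooth fluxes of \cite{BHu}, and the triangular ones that lead to the point queue model. Set
$$v=f'(0+),\quad \check v=f'(\rho_{jam}-),\quad \kappa=\max f,\quad \ell=L/v,\quad R(q)=\max_\rho\,\{f(\rho)-q\rho\}.$$
Then $R$ is convex, $R(v)=0$, $R(0)=\kappa$ and $R(\check v)=-\check v\rho_{jam}$.

Let $F(t)$ be the number of cars that have joined the queue at the entrance of the road by time $t$. We take $F$ continuous, bounded, nondecreasing, and zero for $t\le0$. Let the exit flux be limited by a bounded measurable function $h(t)\ge0$.

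A {\bf path} ending at $(t,x)$, with $t\ge 0$, is a quadruple $\gamma=(s,t,y,\chi)$ with the following properties. The initial time $s=s(\gamma)$ lies in $[-\ell,t]$. The map $y:[s,t]\to[0,L]$ is Lipschitz, with $y(s)=0$, $y(t)=x$ and $\check v\le\dot y\le v$. The function $\chi=\chi_\gamma:[s,t]\to[0,1]$ is measurable and vanishes where $y<L$, in particular at negative times. Define
\begin{equation}\label{lax}
V(\gamma)\doteq F(s)+\int_s^t\big[R(\dot y)+\chi\,(h-\kappa)\big]\,dr,\qquad
{\cal N}(t,x)\doteq\min\{V(\gamma)\,;~\gamma\hbox{ ends at }(t,x)\}.
\end{equation}
This is the Lax formula \cite{Lax} for the number of cars that have crossed the point $x$ by time $t$, so that $\rho=-{\cal N}_x$. It encodes the boundary conditions that waiting cars enter as fast as the road allows, and that the exit flux is the largest possible one not exceeding $h$; see \cite{BN1,CS,D}. As in \cite{CS}, we take the variational formula as the definition of the solution.

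Extend $y$ by constants and $\chi$ by zero outside $[s,t]$. With uniform convergence for $y$ and weak$^*$ convergence for $\chi$, the paths with $t$ in a compact interval form a compact metrizable space. On this space $V$ is lower semicontinuous, so the minimum is attained. Minimizers ending at $x=0$ or $x=L$ will be called {\bf characteristics}.

The numbers of cars that have entered and left the road are
$$A(t)\doteq{\cal N}(t,0),\qquad D(t)\doteq{\cal N}(t,L),$$
with $A=D=0$ for $t<0$. The exit time of a driver who joins the queue at time $s$, and its inverse, are
$$\tau(s)\doteq\inf\{t\ge s+\ell\,;~D(t)\ge F(s)\},\qquad
\sigma(t)\doteq\max\{s\le t-\ell\,;~F(s)\le D(t)\}.$$

\begin{lemma}\label{l:1}
(i) The functions $A,D$ are nondecreasing and Lipschitz continuous, and
$$D'\le h,\qquad D\le A\le F,\qquad F(\sigma(t))=D(t),\qquad \sigma(t)\ge s\iff t\ge\tau(s).$$
(ii) Let $h\ge h_0>0$. Then $\tau(s)\le s+\ell^*$, where $\ell^*$ depends only on the road, on $h_0$ and on a bound for $F$. Moreover $\tau$ is continuous and
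\begin{equation}\label{inv}
\tau(\sigma(t))=t,\qquad D(\tau(s))=F(s).
\end{equation}
If $F_n\to F$ and $h_n\to h$ locally uniformly, then $\tau_n\to\tau$ locally uniformly.
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} Since $\dot y=0$ a.e.\ on the set where $y=L$, we have
\begin{equation}\label{low}
R(\dot y)+\chi\,(h-\kappa)~\ge~f(\rho)-\rho\,\dot y\qquad\hbox{whenever }f(\rho)\le\inf h.
\end{equation}
Hence the running cost is nonnegative. If $\inf h>0$, taking $\rho$ small shows that it is positive wherever $\dot y<v$. The path reduced to a point and the path with speed $v$ give $A(t)\le F(t)$ and $D(t)\le F(t-\ell)$. Prolonging a path at rest shows that the increments of $A$ and $D$ on $[t_1,t_2]$ are at most $\kappa(t_2-t_1)$ and $\int_{t_1}^{t_2}h$, respectively.

\step2 Let $0\le t_1\le t_2$, and let $\gamma$ be a characteristic ending at time $t_2$. If $s\ge t_1-\ell$, then $D(t_1)\le F(s)\le V(\gamma)$. Otherwise $\gamma$ meets the segment with speed $v$ that ends at $(t_1,L)$. Following $\gamma$ and then this segment, we find again $D(t_1)\le V(\gamma)$. Thus $D$ is nondecreasing and $D\le A$. If $\inf h>0$ and $t_1<t_2$, the inequality in the second case is strict, because the discarded part of $\gamma$ has mean speed $<v$. In the first case, equality forces the running cost to vanish. Therefore, if $\inf h>0$, $t_1<t_2$ and $D(t_1)=D(t_2)$, then
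\begin{equation}\label{flat}
\hbox{every characteristic ending at $(t_2,L)$ starts at time $t_2-\ell$.}
\end{equation}
Next, let $\gamma$ end at $(t_2,0)$. If $s\ge t_1$, then $A(t_1)\le F(s)\le A(t_2)$. Otherwise $\gamma$ meets, at some time $r$, the line with speed $\check v$ through $(t_1,0)$. Following this line from time $r$ costs $\rho_{jam}\,y(r)$. By (\ref{low}) with $\rho=\rho_{jam}$, the rest of $\gamma$ costs at least as much. Hence $A$ is nondecreasing. The remaining statements in (i) follow from the definitions and from $D(t)\le F(t-\ell)$.

\step3 Let $h\ge h_0$, and fix $\rho$ with $0<f(\rho)\le h_0$. By (\ref{low}), a characteristic ending at $(t,L)$ has duration at most $\ell^*\doteq(\sup F+\rho L)/f(\rho)$. Hence $D(t)\ge F(t-\ell^*)$, which gives the bound on $\tau$. The identity $D(\tau(s))=F(s)$ follows from the continuity of $D$ and from $D(s+\ell)\le F(s)$.

Let $s_n\to s$. We claim that $\tau_n(s_n)\to\tau(s)$. This is trivial for $s<0$, so let $s\ge0$. By (\ref{lax}), $D_n\to D$. If $t<\tau(s)$, then $t<s+\ell$ or $D(t)<F(s)$, and so $\tau_n(s_n)\ge t$ for large $n$. If $t>\tau(s)$, it suffices to show that $D_n(t)\ge F_n(s_n)$ for large $n$. This is clear if $D(t)>F(s)$. Otherwise $D(t)=D(\tau(s))$. Let $\gamma_n$ be a minimizer for $D_n(t)$. Each limit point of $\gamma_n$ is a minimizer for $D(t)$, so that $s(\gamma_n)\to t-\ell>s$ by (\ref{flat}). Thus $D_n(t)\ge F_n(s(\gamma_n))\ge F_n(s_n)$ for large $n$.

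The claim implies the continuity of $\tau$ and the locally uniform convergence. Since $\sigma(t)=\max\{s\,;~\tau(s)\le t\}$, continuity gives $\tau(\sigma(t))=t$.\qed

\subsection{Intersections with buffers.}
The network is a finite directed graph, possibly with cycles. The road $e$ leads from the node $o(e)$ to the node $d(e)$, and all the above quantities now carry the index $e$. The $i$-th group has a finite set ${\cal P}_i$ of routes $p=(e_1,\ldots,e_n)$. Routes of different groups are regarded as distinct, and roads that lie on no route are discarded.

Departures take place in a given interval $[0,T_0]$. Let $u_p\in{\bf L}^1([0,T_0])$, $u_p\ge0$, be the departure rate on the route $p$, extended by zero, and let $U_p(t)=\int_0^tu_p$. Call $F_{p,j}(t)$ the number of these drivers who have joined the queue of $e_j$ by time $t$, and $F_{p,n+1}(t)$ the number who have arrived. Since cars do not overtake each other,
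\begin{equation}\label{fifo}
F_{p,1}=U_p,\qquad F_{p,j+1}=F_{p,j}\circ\sigma_{e_j},\qquad F_e=\sum_{(p,j)\,:\,e_j=e}F_{p,j}\,.
\end{equation}
Following \cite{BN1}, the queues at a node $\nu$ share a buffer of size $M_\nu\in\,]0,+\infty]$, and cars are admitted at a rate proportional to the free space:
\begin{equation}\label{buf}
Q_\nu=\sum_{o(e)=\nu}(F_e-A_e),\qquad\quad h_e(t)=c_e(t)\Big(1-\frac{Q_{d(e)}(t)}{M_{d(e)}}\Big).
\end{equation}
The priorities $c_e$ are measurable functions with values in a fixed interval $[c_*,c^*]$, $c_*>0$. They may describe green time fractions or metering rates. For constant $c_e$ this is the buffer model of \cite{BHu,BN2}, up to a normalization. If $M_\nu=+\infty$, no spillback occurs at $\nu$. We assume that $M_\nu=+\infty$ at every node where a route starts.

A pair $z=(u,c)$ will be called a {\bf control}. We write $\tau_p=\tau_{e_n}\circ\cdots\circ\tau_{e_1}$ for the arrival time. Throughout, $K$ denotes a constant depending only on the network, the routes and $c^*$, and $\ell_0=\min_e\ell_e$.

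\begin{lemma}\label{l:2}
(i) For every control, the equations (\ref{lax}), (\ref{fifo}), (\ref{buf}) have a unique solution. On bounded time intervals, $F_{p,j},A_e,D_e,Q_\nu$ are Lipschitz functions of $(U,c)$ in the uniform norm.

(ii) Assume that under the control $z$ all drivers arrive, i.e.\ $F_{p,n+1}(+\infty)=U_p(T_0)$ for all $p$. Then there exist $h_0,T>0$ such that $h_e\ge h_0$ and $\tau_p(T_0)\le T$ for all $e,p$, and for all controls with $(U,c)$ uniformly close enough to that of $z$.
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} As in \cite{BN1}, we use a contraction argument on a bounded time interval. Let $Y=(F_{p,j})_{j\ge2}$ be nondecreasing and $Q=(Q_\nu)$ nonnegative, all continuous and zero for $t\le0$. Compute $F_e$ and $h_e$, taking the positive part in the formula for $h_e$, and then $A_e,D_e,\sigma_e$. The right hand sides of (\ref{fifo}), (\ref{buf}) define new functions $Y^\sharp,Q^\sharp$. These belong to the same class, because the increments of $F_{p,j}\circ\sigma_e$ are bounded by those of $F_e\circ\sigma_e=D_e$.

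Consider a second pair $\tilde Y,\tilde Q$, and denote differences by $\delta$. By (\ref{lax}),
$$|\delta D_e(t)|\le\sup_{s\le t-\ell_e}|\delta F_e(s)|+\int_0^t|\delta h_e|,\qquad
|\delta A_e(t)|\le\sup_{s\le t}|\delta F_e(s)|+\int_0^t|\delta h_e|.$$
Moreover, with $e=e_j$, $\sigma=\sigma_e(t)$ and $\tilde\sigma=\tilde\sigma_e(t)\le t-\ell_e$,
$$|\tilde F_{p,j}(\tilde\sigma)-F_{p,j}(\sigma)|\le|\delta F_{p,j}(\tilde\sigma)|+|F_e(\tilde\sigma)-F_e(\sigma)|
\le|\delta F_{p,j}(\tilde\sigma)|+|\delta F_e(\tilde\sigma)|+|\delta D_e(t)|.$$
In the norm $\|Y\|=\sup e^{-\alpha t}|Y(t)|$ this yields
$$\|\delta Y^\sharp\|\le K\big(e^{-\alpha\ell_0}\|\delta Y\|+\alpha^{-1}\|\delta Q\|\big),\qquad
\|\delta Q^\sharp\|\le K\big(\|\delta Y\|+\alpha^{-1}\|\delta Q\|\big).$$
For large $\alpha$ we have a contraction in the norm $4K\|Y\|+\|Q\|$. The same estimates give the Lipschitz dependence on $(U,c)$. If $M_\nu<\infty$, the fixed point satisfies $Q_\nu'\le\sum_{d(e)=\nu}D_e'\le K(M_\nu-Q_\nu)^+$. Hence
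\begin{equation}\label{free}
1-Q_\nu(t)/M_\nu~\ge~e^{-Kt}\qquad\hbox{for }t\ge0,
\end{equation}
and the positive part can be dropped.

\step2 The number of traveling drivers, $\sum_e(F_e-D_e)=\sum_p(U_p-F_{p,n+1})$, bounds every $Q_\nu$ and is nonincreasing for $t\ge T_0$. Under the control $z$, at some time $t_0\ge T_0$ it is less than $\frac12\min_\nu M_\nu$. By (i), the same holds for nearby controls. Together with (\ref{free}), this gives $h_e\ge c_*\min\{e^{-Kt_0},\frac12\}$ at all times. The bound on $\tau_p$ follows from Lemma~\ref{l:1}(ii).\qed

\section{Optimal solutions: a network of roads, several groups of drivers}\label{s:3}

On the cost functions we only assume:
\begin{itemize}
\item[{\bf (A2)}] Each $\vp_i$ is continuous. Each $\psi_i$ is nondecreasing and locally Lipschitz continuous.
\end{itemize}
The total cost is
$$J(z)~\doteq~\sum_{i=1}^N\sum_{p\in{\cal P}_i}\int_0^{T_0}\big[\vp_i(t)+\psi_i(\tau_p(t))\big]\,u_p(t)\,dt$$
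if all drivers arrive, and $J(z)=+\infty$ otherwise.
\begin{itemize}
\item[{\bf (OP)}] Given the sizes $G_i>0$ of the groups and a compact convex set ${\cal C}$ of vectors with entries in $[c_*,c^*]$, minimize $J(u,c)$ subject to
$$\sum_{p\in{\cal P}_i}\int_0^{T_0}u_p\,dt=G_i\quad\hbox{for all }i,\qquad\quad c(t)\in{\cal C}\quad\hbox{for all }t.$$
\end{itemize}
When ${\cal C}$ is a single point, this is the network problem in Section~2.4 of \cite{BHu}, on a bounded interval of departure times. Up to a time shift, any global optimum in that sense with bounded support solves (OP), for every interval containing the support.

\subsection{The adjoint system.}
Fix a control $z$ with finite cost, and let $T$ be as in Lemma~\ref{l:2}. From now on, paths end at $x=0$ or $x=L_e$, at a time in $[0,T]$.

To a route $p=(e_1,\ldots,e_n)\in{\cal P}_i$ we associate the word $\bar p=e_1\cdots e_n\,i$. Its last letter stands for the arrival of a driver of the $i$-th group. A {\bf block} is a nonempty string of consecutive letters in one of these words. Thus a block is a group $i$, a road $e$, or has the form $e\omega$, where $\omega$ is a shorter block.

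Let $F_\omega$ be the sum of the $F_{p,j}$ such that $\omega$ occurs in $\bar p$ starting at the $j$-th letter. For a road this agrees with (\ref{fifo}), while $F_i$ counts the arrivals of the $i$-th group. Let $U_\omega$ be the sum of the $U_p$ such that $\bar p$ begins with $\omega$. By (\ref{fifo}),
\begin{equation}\label{blocks}
F_\omega=U_\omega+\sum_eD_{e\omega}\,,\qquad\qquad D_{e\omega}\doteq F_{e\omega}\circ\sigma_e\,.
\end{equation}
Here and below, sums include only the terms where $e\omega$ is a block. The increments of $D_{e\omega}$ are bounded by those of $D_e$. Among the drivers leaving $e$, the fraction who continue along $\omega$ is
$$\theta_{e\omega}(t)\doteq D'_{e\omega}(t)/D_e'(t)\quad\hbox{if }D_e'(t)>0,\qquad\theta_{e\omega}(t)\doteq0\quad\hbox{otherwise.}$$
Let $\underline\theta_{e\omega}(t)$ and $\overline\theta_{e\omega}(t)$ be the essential lower and upper limits of this function at $t$. They are lower and upper semicontinuous, respectively, and vanish for $t<0$. We fix a Borel representative of $\theta_{e\omega}$ which lies between them at every point.

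The terms $\lambda_e$ in (\ref{i1}) both rise and fall in time, so that a delay may be harmful or beneficial. At a singular point the two effects need not propagate in the same way, and we keep them separate. We write $\tau_\#\mu$ for the push-forward of a measure.

\begin{definition}\label{d:1}
A {\bf multiplier} $\xi$ consists of finite positive measures $\mu_\omega^\pm$ on $]-\infty,T]$, one pair for each block, and finite positive measures $\Pi_e^\pm$ on the characteristics of each road, such that the following holds for both signs.
\begin{itemize}
\item[{\bf (M1)}] (Arrival costs.) $\mu_i^+=\psi_i'(t)\,dt$ restricted to $[0,T]$, and $\mu_i^-=0$.
\item[{\bf (M2)}] (Transport along car trajectories.) $(\tau_e)_\#\mu^\pm_{e\omega}=\mu_\omega^\pm$.
\item[{\bf (M3)}] (Exit of a road.) Under $\Pi_e^\pm$, the final times of the characteristics ending at $x=L_e$ have the distribution
$$m_e^\pm=\sum_\omega\vt^\pm_{e\omega}\,\mu_\omega^\pm,$$
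for some Borel functions with $\underline\theta_{e\omega}\le\vt^\pm_{e\omega}\le\overline\theta_{e\omega}$. When $\omega=i$ is a group, $\vt^\pm_{ei}=\theta_{ei}$ a.e.\ on the set where $D_e'>0$.
\item[{\bf (M4)}] (Entrance of a road.) The final times of the characteristics ending at $x=0$ have the distribution $b^\pm_{o(e)}(t)\,dt$, where
\begin{equation}\label{bg}
b_\nu^\pm\doteq\frac1{M_\nu}\sum_{d(e)=\nu}c_e\,g_e^\pm,\qquad\qquad g_e^\pm\doteq\int\chi_\gamma\,d\Pi_e^\pm(\gamma)~\in~{\bf L}^\infty([0,T]).
\end{equation}
\item[{\bf (M5)}] (Balance.) For some positive measures $\widehat m_e^\pm$ with $(\tau_e)_\#\widehat m_e^\pm=m_e^\pm$,
\begin{equation}\label{bal}
\mu_e^\pm~=~s_\#\Pi_e^\pm+\widehat m_e^\mp+b_{o(e)}^\mp\,dt.
\end{equation}
\end{itemize}
\end{definition}
The integral in (\ref{bg}) is meant in the weak$^*$ sense. Omitting the sign denotes the difference, for example $m_e=m_e^+-m_e^-$. Given a multiplier, define
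\begin{align}
\lambda_\omega(t)&\doteq\mu^+_\omega\big(\,]-\infty,t]\,\big)-\mu_\omega^-\big(\,]-\infty,t[\,\big),\label{lam}\\
\Lambda_p(t)&\doteq\vp_i(t)+\psi_i(\tau_p(t))+\sum_{j=1}^n\lambda_{e_1\cdots e_j}(t),\qquad
H_e\doteq\Big(1-\frac{Q_{d(e)}}{M_{d(e)}}\Big)g_e\,.\label{Lam}
\end{align}
The functions $\lambda_\omega$ are upper semicontinuous and have bounded variation. Set $t_1=t$ and $t_{j+1}=\tau_{e_j}(t_j)$. By (M2), the nondecreasing map $t\mapsto t_j$ pushes $\mu^\pm_{e_1\cdots e_j}$ forward to $\mu^\pm_{e_j}$. Hence
\begin{equation}\label{toll}
\lambda_{e_1\cdots e_j}(t)\le\lambda_{e_j}(t_j),\qquad\hbox{with equality unless $t_j$ is an atom of $\mu^+_{e_j}+\mu^-_{e_j}$.}
\end{equation}
This gives the form (\ref{i1}).

One should think of $m_e$ as the cost of holding back one car at the exit of $e$, and of $b_\nu$ as the price of a place in the buffer. These costs travel backward along characteristics. By (\ref{bal}), a driver is charged for the characteristics that he overtakes. A characteristic which rests at a congested exit raises the price of the buffer there, and by (M4) this price is passed on to the roads that fill the buffer.

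\subsection{Optimality conditions.}
For a multiplier $\xi$ and any control $\tilde z=(\tilde u,\tilde c)$, set
\begin{equation}\label{Phi}
\Phi(\xi,\tilde z)~\doteq~\sum_p\int_0^{T_0}\Lambda_p\,(\tilde u_p-u_p)\,dt-\sum_e\int_0^TH_e\,(\tilde c_e-c_e)\,dt.
\end{equation}

\begin{theorem}\label{t:1}
Assume (A1)--(A2). Let the control $z=(u,c)$ have finite cost and minimize $J$ over a convex set ${\cal Z}$ of controls. Then there is a multiplier $\xi$ such that
\begin{equation}\label{vi}
\Phi(\xi,\tilde z)\ge0\qquad\hbox{for all }\tilde z\in{\cal Z}.
\end{equation}
In particular, if $z$ solves (OP), there exist a multiplier and constants $C_1,\ldots,C_N$ such that:
\begin{itemize}
\item[(i)] For every route $p\in{\cal P}_i$,
$$\Lambda_p(t)\ge C_i\quad\hbox{for all }t\in[0,T_0],\qquad\Lambda_p(t)=C_i\quad\hbox{for a.e.\ $t$ with }u_p(t)>0.$$
\item[(ii)] For a.e.\ $t\in[0,T]$,
$$\sum_eH_e(t)\,c_e(t)~=~\max_{a\in{\cal C}}\,\sum_eH_e(t)\,a_e\,.$$
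\end{itemize}
\end{theorem}

The next result relates $\Lambda_p$ to the actual variation of the cost. A time $t$ is {\bf regular for the entrance} of $e$ if all characteristics ending at $(t,0)$ have the same $s$ and $\chi$. It is {\bf regular for the exit} if the same holds at $(t,L_e)$, the set $\tau_e^{-1}(t)$ is a single point, and $\underline\theta_{e\omega}(t)=\overline\theta_{e\omega}(t)$ for all $\omega$. Negative times count as regular.

We call the control $z$ {\bf regular} if it has a multiplier such that, for every block $e\omega$, the measures $\mu_\omega^\pm$ and $b^\pm_{o(e)}\,dt$ are concentrated on times which are regular for the exit and for the entrance of $e$, respectively. This is the case if only countably many times are irregular and, for some multiplier, the $\mu_\omega^\pm$ have no atoms. Shocks and spillback are not excluded.

\begin{theorem}\label{t:2}
Assume (A1)--(A2). Let $z$ be any control with finite cost, and let $\tilde z$ be any other control, possibly with different numbers of drivers. As $\ve\to0+$, the quotients
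\begin{equation}\label{dq}
\frac{J\big(z+\ve(\tilde z-z)\big)-J(z)}\ve
\end{equation}
remain bounded, and each of their cluster points equals $\Phi(\xi,\tilde z)$ for some multiplier $\xi$.

If $z$ is regular, all multipliers yield the same functions $\Lambda_p$, $H_e$, and (\ref{dq}) converges to (\ref{Phi}).
\end{theorem}

\section{Proof of the maximum principle}\label{s:4}

We first study the adjoint system with all choices frozen. A set of {\bf coefficients} consists of the following objects, for each sign, all depending on $t$ in a Borel way:
\begin{itemize}
\item functions $\vt^\pm_{e\omega}(t)\in[0,1]$, vanishing for $t<0$;
\item probability measures $\pi_e^\pm(t,x)$ on the paths ending at $(t,x)$, for $t\in[0,T]$, $x\in\{0,L_e\}$;
\item probability measures $k^\pm_{e\omega}(t)$ and $k_e^\pm(t)$ on the interval $[\min\{t,0\}-\ell_e,\,t-\ell_e]$.
\end{itemize}
They define a linear system, consisting of (M1), (\ref{bg}), (\ref{bal}) and
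\begin{equation}\label{lin}
\begin{gathered}
\mu^\pm_{e\omega}=\int k^\pm_{e\omega}(t)\,d\mu_\omega^\pm(t),\qquad
m_e^\pm=\sum_\omega\vt^\pm_{e\omega}\mu_\omega^\pm,\qquad
\widehat m_e^\pm=\int k_e^\pm(t)\,dm_e^\pm(t),\\
\Pi_e^\pm=\int\pi_e^\pm(t,L_e)\,dm_e^\pm(t)+\int_0^T\pi_e^\pm(t,0)\,b^\pm_{o(e)}(t)\,dt.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:3}
For every set of coefficients, this system has exactly one solution in finite measures. These measures are positive. Their masses, and the supports of $\mu_\omega^\pm$ and $\widehat m_e^\pm$, are bounded independently of the coefficients.
\end{lemma}

\noindent{\bf Proof.} Take $\mu=(\mu_\omega^\pm)$ and $b=(b_\nu^\pm\,dt)$ as unknowns. Give each component the norm $\int e^{\alpha t}d|\cdot|$, and add these norms. From $(\mu,b)$ we compute $m,\widehat m,\Pi$ by (\ref{lin}), and then new values $(\mu^\sharp,b^\sharp)$ from the remaining equations. This map is affine and preserves positivity.

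The kernels $k$, and the paths ending at an exit, move mass backward in time by at least $\ell_0$. A path ending at an entrance has $s\le t$. Every path ending at time $t$ satisfies $\int e^{\alpha r}\chi(r)\,dr\le e^{\alpha t}/\alpha$. Therefore
$$\|\delta\mu^\sharp\|\le K\big(e^{-\alpha\ell_0}\|\delta\mu\|+\|\delta b\|\big),\qquad
\|\delta b^\sharp\|\le K\alpha^{-1}\big(\|\delta\mu\|+\|\delta b\|\big).$$
For a large $\alpha$, independent of the coefficients, the map contracts the norm $\|\mu\|+4K\|b\|$ by a factor $1/2$. Its fixed point is positive, with norm at most $2\sum_i\|\mu_i^+\|$.

Finally, $m_e^\pm$ is supported in $[0,T]$, hence $\widehat m^\pm_e$ and $\mu_e^\pm$ are supported in $[-\ell_e,T]$. Each additional letter in a block extends this interval to the left by at most $\max_e\ell_e$. The supports are thus uniformly bounded, and so are the masses.\qed

The next lemma is the main step. Fix $z$ with finite cost and any $\tilde z$, and let a superscript $\ve$ refer to the control $z^\ve=z+\ve(\tilde z-z)$. For small $\ve$, Lemma~\ref{l:2}(ii) applies to $z^\ve$. By Lemma~\ref{l:1}, $\tau_e^\ve\to\tau_e$ uniformly on $]-\infty,T]$. Choose numbers $\eta_\ve\to0$ with $|\tau_e^\ve-\tau_e|<\eta_\ve$ on this half line, for all $e$.

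\begin{lemma}\label{l:4}
For small $\ve>0$ there are coefficients, the same for both signs, with the following properties.
\begin{itemize}
\item[(i)] $k_e(t)$ and $k_{e\omega}(t)$ are the Dirac mass at $\sigma_e^\ve(t)$. The measures $\pi_e(t,x)$ are concentrated on paths which are characteristics for $z$ or for $z^\ve$.
\item[(ii)] $\vt^\ve_{e\omega}(t)$ lies between the essential infimum and supremum of $\theta_{e\omega}$ on $]t-\eta_\ve,t+\eta_\ve[\,$. Moreover $\vt^\ve_{e\omega}\to\theta_{e\omega}$ a.e.\ on the set where $D_e'>0$.
\item[(iii)] Let $\xi^\ve$ be the solution given by Lemma~\ref{l:3}. Define $\Lambda_p^\ve$, $H_e^\ve$ by (\ref{lam})--(\ref{Lam}), using $\xi^\ve,\tau_p^\ve,Q^\ve$. Then
\begin{equation}\label{mv}
\frac{J(z^\ve)-J(z)}\ve~=~\sum_p\int_0^{T_0}\Lambda_p^\ve\,(\tilde u_p-u_p)\,dt-\sum_e\int_0^TH_e^\ve\,(\tilde c_e-c_e)\,dt.
\end{equation}
\end{itemize}
\end{lemma}

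\noindent{\bf Proof.} We write $\delta F=F^\ve-F$, and similarly for the other quantities.

\step1 The map sending $(t,x)$ to the set of characteristics ending there has compact graph, hence a Borel selection. Let $\gamma$ and $\gamma^\ve$ be such selections for $z$ and $z^\ve$. Using each of them as a competitor in the other problem, we get
$$\delta V_e(\gamma^\ve)~\le~\delta{\cal N}_e(t,x)~\le~\delta V_e(\gamma).$$
Hence there is a probability measure $\pi_e(t,x)$ on these two paths, Borel in $t$, such that
\begin{equation}\label{e1}
\delta{\cal N}_e(t,x)~=~\int\Big[\delta F_e(s)+\int\chi\,\delta h_e\,dr\Big]\,d\pi_e(t,x).
\end{equation}

\step2 Given $t\le T$, put $\sigma=\sigma_e^\ve(t)$ and $t'=\tau_e(\sigma)$. Since $\tau_e^\ve(\sigma)=t$, we have $|t'-t|<\eta_\ve$. By (\ref{inv}), $F_e(\sigma)=D_e(t')=F_e(\sigma_e(t'))$. The increments of $F_{e\omega}$ are bounded by those of $F_e$, so that also $F_{e\omega}(\sigma)=D_{e\omega}(t')$. Consequently
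\begin{align*}
\delta D_{e\omega}(t)&=\delta F_{e\omega}(\sigma)+\big[D_{e\omega}(t')-D_{e\omega}(t)\big],\\
\delta D_e(t)&=\delta F_e(\sigma)+\big[D_e(t')-D_e(t)\big].
\end{align*}
Define $\vt^\ve_{e\omega}(t)$ as the ratio of the first bracket to the second. If the second bracket vanishes, so does the first, and we set $\vt^\ve_{e\omega}(t)=\theta_{e\omega}(t)$. In particular $\vt^\ve_{e\omega}(t)=0$ for $t<0$.

The ratio is the average of $\theta_{e\omega}$ between $t$ and $t'$, with weight $D_e'$. It converges to $D_{e\omega}'(t)/D_e'(t)$ whenever these derivatives exist and $D_e'(t)>0$. This proves (ii). From (\ref{blocks}) we obtain the exact identity
\begin{equation}\label{e2}
\delta F_\omega~=~\delta U_\omega+\sum_e\Big[\delta F_{e\omega}\circ\sigma_e^\ve+\vt^\ve_{e\omega}\,\big(\delta D_e-\delta F_e\circ\sigma_e^\ve\big)\Big].
\end{equation}

\step3 Choose the kernels $k$ as in (i), and drop the superscript $\ve$ from the components of $\xi^\ve$. The coefficients do not depend on the sign. Hence the differences of the $+$ and $-$ components satisfy (\ref{bg}) and (\ref{lin}), together with
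\begin{equation}\label{net}
\mu_{e\omega}=(\sigma_e^\ve)_\#\mu_\omega,\qquad\quad\mu_e=s_\#\Pi_e-(\sigma_e^\ve)_\#m_e-b_{o(e)}\,dt.
\end{equation}
Integrate (\ref{e2}) with respect to $\mu_\omega$ and sum over all blocks. The terms $\int\delta F_{e\omega}\,d\mu_{e\omega}$ appear on both sides and cancel, leaving
\begin{equation}\label{e3}
\sum_i\int\delta F_i\,d\mu_i+\sum_e\int\delta F_e\,d\mu_e
=\sum_\omega\int\delta U_\omega\,d\mu_\omega+\sum_e\int\big(\delta D_e-\delta F_e\circ\sigma_e^\ve\big)\,dm_e\,.
\end{equation}
On the other hand, (\ref{e1}) and the formula for $\Pi_e$ give
$$\int\delta D_e\,dm_e+\int\delta A_e\,b_{o(e)}\,dt~=~\int\delta F_e\,d(s_\#\Pi_e)+\int g_e\,\delta h_e\,dt.$$
By (\ref{net}) and (\ref{buf}), the last sum in (\ref{e3}) therefore equals
$$\sum_e\int\delta F_e\,d\mu_e+\sum_\nu\int b_\nu\,\delta Q_\nu\,dt+\sum_e\int g_e\,\delta h_e\,dt.$$
For $\nu=d(e)$ we have $\delta h_e=(1-Q_\nu^\ve/M_\nu)\,\delta c_e-c_e\,\delta Q_\nu/M_\nu$. By (\ref{bg}), the terms containing $\delta Q_\nu$ cancel. Thus
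\begin{equation}\label{e4}
\sum_i\int_0^T\psi_i'\,\delta F_i\,dt~=~\sum_\omega\int\delta U_\omega\,d\mu_\omega+\sum_e\int_0^TH_e^\ve\,\delta c_e\,dt.
\end{equation}

\step4 All drivers arrive by time $T$, so the arrival cost of the $i$-th group is $\psi_i(T)F_i(T)-\int_0^T\psi_i'F_i\,dt$, and $F_i(T)$ is the size of the group. Using (\ref{e4}) and Fubini's theorem,
$$\delta J=\sum_i\sum_{p\in{\cal P}_i}\int_0^{T_0}\Big[\vp_i(t)+\psi_i(T)-\sum_\omega\mu_\omega\big([t,+\infty[\,\big)\Big]\delta u_p(t)\,dt-\sum_e\int_0^TH_e^\ve\,\delta c_e\,dt,$$
where $\omega$ ranges over the initial blocks $e_1,\ e_1e_2,\ \ldots,\ e_1\cdots e_n,\ \bar p$ of the word $\bar p$.

For $\omega=\bar p$, (\ref{net}) gives $\mu_\omega([t,+\infty[)=\psi_i(T)-\psi_i(\tau_p^\ve(t))$. The other blocks end with a road. By (\ref{lin}) and (\ref{net}) they satisfy $\mu_\omega(\R)=0$, so that $-\mu_\omega([t,+\infty[)=\lambda_\omega(t)$ for a.e.\ $t$. The bracket thus equals $\Lambda_p^\ve(t)$ a.e. Dividing by $\ve$ we obtain (\ref{mv}).\qed

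In what follows we count $m^\pm_{e\omega}\doteq\vt^\pm_{e\omega}\mu^\pm_\omega$ and $\widehat m_e^\pm$ among the components of $\xi$, and use weak convergence of measures.

\begin{lemma}\label{l:5}
The set ${\cal M}$ of multipliers is convex and compact. Every sequence $\ve_n\to0$ has a subsequence along which $\xi^{\ve_n}$ converges to a multiplier.
\end{lemma}

\noindent{\bf Proof.} {\bf 1.} By the Radon--Nikodym theorem, the requirements on $\vt^\pm_{e\omega}$ in (M3) amount to
\begin{equation}\label{sand}
\underline\theta_{e\omega}\,\mu_\omega^\pm\le m^\pm_{e\omega}\le\overline\theta_{e\omega}\,\mu_\omega^\pm,\qquad\qquad
m^\pm_{ei}=\theta_{ei}\,\mu_i^\pm\quad\hbox{on }\{D_e'>0\}.
\end{equation}
All the conditions in Definition~\ref{d:1} are thus affine equations or inequalities, and ${\cal M}$ is convex.

\step2 Every multiplier solves the linear system of Lemma~\ref{l:3} for suitable coefficients. Indeed, disintegrate $\Pi_e^\pm$ with respect to the end point, and $\mu^\pm_{e\omega}$, $\widehat m^\pm_e$ with respect to the map $\tau_e$. On the exceptional null sets use a Borel selection of characteristics and the Dirac mass at $\sigma_e(t)$. The resulting coefficients satisfy, at every $t$:
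\begin{equation}\label{adm}
\hbox{$\pi$ is carried by characteristics,\quad $k(t)$ is carried by $\tau_e^{-1}(t)$,\quad $\underline\theta\le\vt\le\overline\theta$.}
\end{equation}
In particular, the bounds of Lemma~\ref{l:3} hold on ${\cal M}$.

\step3 Let $\xi^n$ be either a sequence in ${\cal M}$ or the sequence $\xi^{\ve_n}$. By the uniform bounds, we can assume that $\xi^n\to\xi$. It remains to show that $\xi\in{\cal M}$.

The function $\gamma\mapsto V_e(\gamma)-{\cal N}_e(t,y(t))$ is nonnegative and lower semicontinuous. By Lemma~\ref{l:2}(i) and Lemma~\ref{l:4}(i), its integrals with respect to $\Pi_e^{n,\pm}$ tend to zero. Hence $\Pi_e^\pm$ is concentrated on characteristics for $z$.

Conditions (M2) and (M5) hold for $\xi^n$, with $\tau_e$ replaced by $\tau_e^{\ve_n}$ in the second case. They pass to the limit because $\tau_e^{\ve_n}\to\tau_e$ uniformly, and because the initial time and the integrals $\int\phi\,\chi_\gamma\,dr$, $\phi\in{\bf L}^1$, are continuous functions of the path. The end point is also continuous, so the same is true of (M4) and of the identity for the final times in (M3).

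To check (\ref{sand}), let $\phi$ be a continuous function with $\phi>\overline\theta_{e\omega}$ on a compact interval containing all supports. By compactness, there is $\eta>0$ such that, for every $t$ in this interval, $\theta_{e\omega}\le\phi(t)$ a.e.\ on $]t-\eta,t+\eta[\,$. By (M3) or by Lemma~\ref{l:4}(ii), we have $m^{n,\pm}_{e\omega}\le\phi\,\mu^{n,\pm}_\omega$ for large $n$. Hence $m^\pm_{e\omega}\le\phi\,\mu_\omega^\pm$. Being upper semicontinuous, $\overline\theta_{e\omega}$ is a decreasing limit of such functions $\phi$. This proves the upper bound, and the lower bound is symmetric.

Finally, $\mu_i^\pm$ is a fixed, absolutely continuous measure. The bounded densities $\vt^{n,\pm}_{ei}$ converge to $\theta_{ei}$ a.e.\ on $\{D_e'>0\}$, which gives the last condition in (\ref{sand}).\qed

\subsection{Proof of Theorem~\ref{t:2}.}
{\bf 1.} By Fubini's theorem,
\begin{align*}
\int\lambda_\omega\,(\tilde u_p-u_p)\,dt&=\int\Big(\int_r^{+\infty}(\tilde u_p-u_p)\,dt\Big)\,d\mu_\omega(r),\\
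\int H_e\,(\tilde c_e-c_e)\,dt&=\int\Big(\int\chi_\gamma\,\big(1-Q_{d(e)}/M_{d(e)}\big)(\tilde c_e-c_e)\,dt\Big)\,d\Pi_e(\gamma).
\end{align*}
The inner integrals are continuous functions of $r$ and $\gamma$. Hence $\Phi(\cdot,\tilde z)$ is affine and continuous. Since $\tau_p^\ve\to\tau_p$ and $Q^\ve\to Q$ locally uniformly, the right hand side of (\ref{mv}) differs from $\Phi(\xi^\ve,\tilde z)$ by $o(1)$. The first statement now follows from Lemma~\ref{l:5}.

\step2 Let $\xi$ be a multiplier as in the definition of a regular control, and let $\xi'$ be any multiplier. Each of them solves the linear system with its own coefficients, satisfying (\ref{adm}). At a regular time, (\ref{adm}) determines $\vt$, $k$, and the law of $(s,\chi)$ under $\pi$. The equations for $\mu,b,g$ depend on $\pi$ only through this law. Therefore the components $(\mu,b)$ of $\xi$ also solve the system with the coefficients of $\xi'$, and produce the same $g$ for both sets of coefficients. By the uniqueness in Lemma~\ref{l:3}, the two multipliers have the same $\mu,b,g$. Hence they yield the same $\Lambda_p,H_e$, and (\ref{dq}) has only one cluster point.\qed

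\subsection{Proof of Theorem~\ref{t:1}.}
{\bf 1.} For $\tilde z\in{\cal Z}$ the quotients (\ref{dq}) are nonnegative. By Theorem~\ref{t:2},
$$\max_{\xi\in{\cal M}}\Phi(\xi,\tilde z)\ge0\qquad\hbox{for all }\tilde z\in{\cal Z}.$$
We use the minimax theorem \cite{F} in the following form. If ${\cal M}$ is a compact convex subset of a Hausdorff topological vector space, ${\cal Z}$ is convex, and $\Phi$ is affine in each variable and continuous in the first, then
$$\max_{\xi\in{\cal M}}\,\inf_{\tilde z\in{\cal Z}}\Phi(\xi,\tilde z)=\inf_{\tilde z\in{\cal Z}}\,\max_{\xi\in{\cal M}}\Phi(\xi,\tilde z).$$
In view of Lemma~\ref{l:5}, this gives (\ref{vi}).

\step2 Let $z$ solve (OP). Define $C_i$ as the minimum, over $p\in{\cal P}_i$, of the essential infimum of $\Lambda_p$ on $[0,T_0]$. Since $\Lambda_p$ is upper semicontinuous, $\Lambda_p\ge C_i$ everywhere on this interval. Given $\eta>0$, move the whole $i$-th group to a route and a set of times of positive measure where $\Lambda_p\le C_i+\eta$, leaving the rest of the control unchanged. Then (\ref{vi}) yields
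$$\sum_{p\in{\cal P}_i}\int_0^{T_0}(\Lambda_p-C_i)\,u_p\,dt~\le~\eta\,G_i\,.$$
Letting $\eta\to0$ we obtain (i).

\step3 Given $a\in{\cal C}$, take $\tilde u=u$, let $\tilde c=a$ on an arbitrary measurable subset of $[0,T]$, and $\tilde c=c$ elsewhere. Then (\ref{vi}) gives $\sum_eH_e(t)(a_e-c_e(t))\le0$ for a.e.\ $t$. Letting $a$ range over a countable dense subset of ${\cal C}$ proves (ii).\qed

\begin{remark}{\rm The proof applies equally to local minimizers. It also identifies the constants. Let $J^*(G_1,\ldots,G_N)$ be the infimum in (OP), and suppose that $J^*$ is differentiable at $G$. Then one can take $C_i=\partial J^*/\partial G_i$. Indeed, if $\tilde c(t)\in{\cal C}$ and $\tilde u$ has arbitrary group sizes $\tilde G$, the cluster points of (\ref{dq}) are $\ge\nabla J^*\cdot(\tilde G-G)$. Applying the minimax theorem to $\Phi-\nabla J^*\cdot(\tilde G-G)$, we find a multiplier satisfying (ii) and $\sum_{i,p}\int(\Lambda_p-C_i)(\tilde u_p-u_p)\,dt\ge0$ for all $\tilde u\ge0$. This implies (i).}
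\end{remark}

\section{Computing marginal costs and tolls}\label{s:5}

For a regular control, the marginal costs of all routes and departure times are obtained at once. One solves the traffic equations, records $\sigma_e$, $\theta_{e\omega}$ and the characteristics, and iterates the contraction in Lemma~\ref{l:3} with these coefficients.

Suppose in addition that all buffers are infinite and that the $\mu_\omega^\pm$ have no atoms. Let $s_e(r)$ be the initial time of the characteristic ending at $(r,L_e)$. Since $b=0$ and $s_e(r)\le\sigma_e(r)$, the balance (\ref{bal}) becomes
\begin{equation}\label{rec}
\lambda_e(t)=\sum_\omega\int_{\{r>\tau_e(t),\ s_e(r)\le t\}}\theta_{e\omega}(r)\,d\lambda_\omega(r),\qquad
\lambda_{e\omega}=\lambda_\omega\circ\tau_e,\qquad d\lambda_i=d\psi_i\,.
\end{equation}
When characteristics do not cross, the domain of integration is an interval $]\tau_e(t),X_e(t)[\,$, and we recover (\ref{i2}).

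Without any regularity assumption, the functions $\lambda_e$ can be used as tolls.

\begin{corollary}
Let $z$ solve (OP) with finite cost, and take the multiplier of Theorem~\ref{t:1}. Charge $\lambda_e(t)$ to every driver who joins the queue of the road $e$ at time $t$. Then the departure rates $u$ form a Nash equilibrium: almost every driver of the $i$-th group pays $C_i$ in total, and no route in ${\cal P}_i$ and departure time in $[0,T_0]$ would cost less.
\end{corollary}

\noindent{\bf Proof.} By (\ref{toll}), a driver departing at time $t$ on the route $p$ pays at least $\Lambda_p(t)\ge C_i$. The map $t\mapsto t_j$ pushes $u_p\,dt$ forward to $dF_{p,j}$, which has no atoms. Hence equality holds for a.e.\ $t$ with $u_p(t)>0$.\qed

These tolls are allowed to be negative. For prescribed departure times, Graf, Harks and Schwarz \cite{GHS} showed that nonnegative tolls can enforce an optimum when there is one origin and one destination, but not on every network.

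\medskip\noindent{\bf Example 1.} Consider a single road, with $f\in C^2$, $f''<0$, and $h\ge\kappa$. Only blocks $\omega=i$ occur in (M3). For a.e.\ $r$ the characteristic ending at $(r,L)$ is unique, and $\tau^{-1}(r)$ is a point. By the Lax formula, for a.e.\ $r$ with $D'(r)=0$ one has $s(r)=\sigma(r)=r-\ell$, so that these times do not contribute to $\lambda_e$. At the other times $\vt=\theta$ a.e. For arbitrary integrable departure rates, every multiplier thus gives
$$\Lambda_i(t)=\vp_i(t)+\psi_i(\tau(t))+\sum_{j=1}^N\int_{\tau(t)}^{X(t)}\psi_j'(r)\,\theta_{ej}(r)\,dr.$$
This is the expression on which the analysis in Section~4 of \cite{BHu} is based.

\medskip\noindent{\bf Example 2.} We show that the cost of an additional driver need not be constant on the support of an optimal departure rate. The lack of differentiability at a saturated bottleneck is known in the transportation literature \cite{SNZ,ZQ}. Here it occurs with a smooth flux and smooth costs. Take one group and one road, with
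$$f(\rho)=\rho(2-\rho),\qquad L=2,\qquad\vp(t)=-t,\qquad\psi(t)=e^{t-4},\qquad T_0\ge5,$$
and let the buffer at the end of the road admit cars at the rate $h=3/4$. By (\ref{low}) with $0\le\rho\le1/2$, the cheapest path of a given duration is a segment, possibly followed by a rest at the exit. This gives
$$D(r)=\min_s\big\{U(s)+P(r-s)\big\},\qquad P'(\zeta)=\min\{1-\zeta^{-2},\,3/4\}\quad\hbox{for }\zeta\ge1,$$
with $P=0$ for $\zeta\le1$. Let $X(t)=4+\log t$ be the inverse of $\psi$, and set $u(t)=P'(X(t)-t)$ for $t>0$. This rate is supported in $]0,5[\,$.

For $s>0$, the function to be minimized has derivative $P'(X(s)-s)-P'(r-s)$. Hence $s=\psi(r)$ is a minimizer. For any other departure rate with the same integral, it follows that $\delta D(r)\le\delta U(\psi(r))$ and
$$\delta J=\int\delta U\,dt-\int\psi'(r)\,\delta D(r)\,dr~\ge~0.$$
Thus $u$ is globally optimal. Theorem~\ref{t:1} holds with $C=0$, for the multiplier that joins each arrival time $r$ to the initial time $\psi(r)$.

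The exit is saturated by the departures in the interval $[a,b]=\{t\,;~X(t)-t\ge2\}$, which contains $t=1$ in its interior. For $r<b+2$ there is a minimizer $s\le a$, while for $r>b+2$ all minimizers are $>b$. Add $\ve$ drivers, distributed according to a probability density $\phi$ supported in $]a,b[\,$. Then $\delta D(r)/\ve\in[0,1]$ tends to $0$ for $r<b+2$ and to $1$ for $r>b+2$. Since $\psi(b+2)=b$,
$$\lim_{\ve\to0+}\frac{\delta J}\ve=\int(b-t)\,\phi(t)\,dt.$$
The cost of an additional driver at time $t\in\,]a,b[$ is $b-t$, which is not constant.

\medskip\noindent{\bf Example 3.} The intermediate values in (M3) cannot be dropped from Theorem~\ref{t:2}. Take two consecutive roads $e,e'$ with triangular fluxes, $\ell_e=\ell_{e'}=1$, $\kappa_e=2$, $\kappa_{e'}=1$, infinite buffers, and $c_e,c_{e'}>2$. The first group uses only $e$, departs at rate $4$ during $[0,1]$, and has zero costs. The second uses both roads, departs at rate $4$ during $[1,2]$, and has costs $\vp_2=0$, $\psi_2(t)=t$.

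The second group leaves $e$ during $[3,5]$, so that $\theta_{ee'}$ is the indicator function of this interval. It leaves $e'$ during $[4,8]$, along characteristics that all start at time $3$. On $[3,5]$ one finds $\mu_{e'}=4\delta_3-2\,dt$ and $\mu_{e'2}=2\,dt$, where $\delta_3$ is a Dirac mass. Hence $m_e=4\vt\,\delta_3$, with $\vt=\vt^+_{ee'}(3)\in[0,1]$, and $\lambda_e=4\vt$ on $]0,1[\,$.

On the other hand, adding $\ve$ drivers of the first group during $]0,1[$ delays the whole second group by $\ve/2$, at a cost $2\ve$. The true marginal cost thus corresponds to $\vt=1/2$, although $\theta_{ee'}$ takes only the values $0$ and $1$. Condition (M3) allows this value, but does not single it out.

\end{document}
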